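# Wronskians and a short proof of the arc criterion for coercivity of the Mabuchi functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dervan and Reboulet proved that a polarised manifold is uniformly K-polystable with respect to arcs if and only if the Mabuchi functional is coercive on each space of Fubini–Study metrics. We give a short, self-contained proof, with no restriction on the automorphism group. Wronskians express the Mabuchi functional and its non-Archimedean version through the same two resultants. Linear programming duality gives a closed formula for the reduced $J$-functional. The theorem then reduces to the fact that a monomial is bounded near the origin exactly when its exponents are nonnegative.

## 1. Introduction

### 1.1 Definitions

Let $X$ be a connected smooth complex projective variety of dimension $n\ge1$, and let $L$ be an ample $\mathbb Q$-line bundle. Put $V=L^n$ and $\mu=-K_X\cdot L^{n-1}/V$. We regard $\operatorname{Aut}(X,L)$ as a subgroup of $\operatorname{Aut}(X)$. Fix a connected compact subgroup $H\subset\operatorname{Aut}(X,L)$ and a torus $T\subset H$, with cocharacter lattice $N$. In [DR] both are maximal, but we do not need this.

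**Metrics.** We write metrics on line bundles additively: $|s|^2e^{-\phi}$ is the squared length of $s$, and $\omega_\phi=dd^c\phi=\frac{i}{2\pi}\partial\bar\partial\phi$. A volume form $\Omega$ defines a metric $\log\Omega$ on $K_X$. Given line bundles $L_0,\dots,L_n$ with smooth reference metrics $\phi_i^\circ$, the *mixed energy* is
$$\langle\phi_0,\dots,\phi_n\rangle=\sum_{i=0}^n\int_X(\phi_i-\phi_i^\circ)\bigwedge_{j<i}dd^c\phi_j\wedge\bigwedge_{j>i}dd^c\phi_j^\circ .$$
It is additive in each slot. By Stokes' theorem,
$$\text{replacing }\phi_i\text{ by }\phi_i+u\text{ adds }\int_Xu\bigwedge_{j\ne i}dd^c\phi_j.\tag{1}$$

Fix a reference metric $\phi^\circ$ on $L$ whose curvature $\omega$ is an $H$-invariant Kähler form. On $K_X$ use the reference metric $\log\omega^n$. For $\omega_\phi>0$ set
$$E(\phi)=\frac{\langle\phi,\dots,\phi\rangle}{(n+1)V},\qquad M(\phi)=\frac1V\langle\phi,\dots,\phi,\log\omega_\phi^n\rangle+n\mu E(\phi),$$
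$$J(\phi)=\frac1V\int_X(\phi-\phi^\circ)\,\omega^n-E(\phi),\qquad J_T(\phi)=\inf_{t\in T^{\mathbb C}}J(t^*\phi).$$
Written out, the expression for $M$ is the Chen–Tian formula for the Mabuchi functional. Aubin's functional $J$ is nonnegative and is unchanged by adding a constant to $\phi$.

When $rL$ is very ample, $\mathcal H_r^H$ denotes the set of $H$-invariant metrics of the form $r^{-1}\log\sum_k|s_k|^2$, where $(s_k)$ is a basis of $H^0(X,rL)$.

**Models.** Let $R=\mathbb C[[z]]$ and $\mathbb K=\mathbb C((z))$. A *model*, or *arc*, is a flat projective $R$-scheme $\mathcal X$ with a relatively ample $\mathbb Q$-line bundle $\mathcal L$ and an identification of its generic fibre with $(X_{\mathbb K},L_{\mathbb K})$. It has *exponent* $r$ if $r\mathcal L$ is relatively very ample. It is *equivariant* if the action of $H^{\mathbb C}$ extends to it.

Gluing in the trivial family over $\mathbb P^1\setminus\{0\}$ gives a projective family over $\mathbb P^1$, again written $(\mathcal X,\mathcal L)$. Define
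$$E^{\rm NA}=\frac{\mathcal L^{n+1}}{(n+1)V},\qquad J^{\rm NA}=\frac{\mathcal L\cdot L^n}{V}-E^{\rm NA},\qquad \mathrm{DF}=\frac{K_{\mathcal X/\mathbb P^1}\cdot\mathcal L^n}{V}+n\mu E^{\rm NA},$$
$$\nu=\frac{(\mathcal X_0-\mathcal X_{0,\rm red})\cdot\mathcal L^n}{V}\in[0,1],\qquad M^{\rm NA}=\mathrm{DF}-\nu .$$
As in [DR], these numbers are computed after replacing $\mathcal X$ by a normal modification over $z=0$ that dominates $X\times\mathbb P^1$. By the projection formula the choice does not matter. We omit pullbacks from the notation.

For $d\ge1$ and $\lambda\in N$, let $\mathcal X_{d,\lambda}$ be the base change of $\mathcal X$ by $z\mapsto z^d$, with the identification of its generic fibre twisted by $\lambda(z)$. There are two reduced norms:
$$\|\mathcal X\|_T=\inf_{\lambda}J^{\rm NA}(\mathcal X_{1,\lambda})\quad\ge\quad J_T^{\rm NA}(\mathcal X)=\inf_{d,\lambda}\ d^{-1}J^{\rm NA}(\mathcal X_{d,\lambda}).$$
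The definition in [DR] is the first. The proof there passes to real twists, which give the second, as in Hisamoto's work [Hi]. We treat both.

### 1.2 Results

**Theorem 1** (Dervan–Reboulet [DR, Theorem 1.1]). *The following are equivalent.*

* (i) *There is $\varepsilon>0$ such that $\mathrm{DF}\ge\varepsilon\|\cdot\|_T$ on all equivariant models.*
* (i′) *There is $\varepsilon>0$ such that $\mathrm{DF}\ge\varepsilon J_T^{\rm NA}$ on all equivariant models.*
* (ii) *There are $\varepsilon>0$ and constants $\delta_r$ such that $M\ge\varepsilon J_T-\delta_r$ on $\mathcal H_r^H$ for every $r$ with $rL$ very ample.*

We prove a sharper statement in each exponent.

**Theorem 2.** *Let $rL$ be very ample and let $\varepsilon\ge0$ be real. The following are equivalent.*

* (a) *$M-\varepsilon J_T$ is bounded below on $\mathcal H_r^H$.*
* (b) *$M^{\rm NA}\ge\varepsilon J_T^{\rm NA}$ on all equivariant models of exponent $r$.*
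* (c) *$\mathrm{DF}\ge\varepsilon J_T^{\rm NA}$ on all equivariant models of exponent $r$.*

*Moreover, it suffices to test (b) on a finite set of models that depends on $r$ but not on $\varepsilon$.*

Sections 2–6 prove Theorem 2, and hence (i′)⇔(ii) with the same $\varepsilon$. Section 7 compares the two norms and adds (i).

### 1.3 Previous work and what is new

The problem goes back to Tian [Ti]. Paul [Pa] expressed $M$ on Fubini–Study metrics through the Chow form and the hyperdiscriminant, and Kapadia [Ka] reproved this with Deligne pairings. Paul, Sun and Zhang [PSZ] showed that one-parameter subgroups do not detect semistability of pairs in general. Arcs were introduced into the subject by Donaldson [Do]; see also Wang [Wa].

The only direct proof of Theorem 1 that I know is the one in [DR]. The later papers [De, Re] build on its numerical criterion. For reductive automorphism group, (i)⇒(ii) also follows from Trusiani's solution of the uniform Yau–Tian–Donaldson conjecture [Tr] together with [BDL]. That route is much deeper and does not give the statement in a fixed exponent.

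The proof in [DR] has three substantial ingredients:

1. Paul's hyperdiscriminant theorem.
2. Slope formulas along arcs. These use metrised Deligne pairings, following [PRS], and the asymptotics of the entropy, following [BHJ2].
3. A theory of polystable pairs, built on Hilbert schemes of torus orbit closures, with a properness property and a slope formula for an infimum over the torus.

We use none of these. The first two are replaced by an elementary lemma on resultants and one Wronskian computation, which works for both metrics and models (Sections 4 and 5). The third is replaced by a closed formula for $J_T$ (Section 6). No integral is ever estimated along a degeneration, and arcs need not converge. These replacements are the main new points. The finite test set in Theorem 2 and the comparison of norms in Section 7 are also not in [DR].

Lemmas 3 and 4 are versions of known facts, and we prove them in full. Lemma 3 is a form of the semistable criterion of [DR], proved by compactifying the group as in [BHJ2, §5]. Lemma 4 goes back to [Mu, Zh, Wa] for Chow forms; see [Re, Theorem A] for mixed Chow forms of very ample bundles.

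We use only textbook tools: resolution of singularities, generic smoothness, basic intersection theory, the Poincaré–Lelong formula, linear programming duality, and the following consequence of Green's formula.

> **(G)** On a compact connected Kähler manifold with a fixed smooth closed real $(1,1)$-form $\theta$, the supremum and the mean of a $\theta$-plurisubharmonic function differ by a uniformly bounded amount.

Section 7 also uses the Khovanskii–Teissier inequality.

## 2. Metrics and models as points of a group

Multiplying $L,\phi,\mathcal L$ by $r$ leaves $M$, $\mathrm{DF}$ and $\nu$ unchanged, and multiplies all the $J$-functionals by $r$. So in Sections 2–6 we assume that $L$ is very ample and $r=1$.

Let $\tilde H$ be the compact group of unitary automorphisms of $(L,\phi^\circ)$ covering elements of $H$. Give $S=H^0(X,L)$ an $\tilde H$-invariant inner product, with orthonormal basis $(e_k)$. Write $S=\bigoplus_jU_j\otimes\mathbb C^{m_j}$, where the $U_j$ are distinct irreducible representations. The centraliser of $\tilde H$ in $\mathrm{GL}(S)$ is
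$$G=\prod_j\mathrm{GL}(m_j).$$

For $g\in\mathrm{GL}(S)$ put $\phi_g=\log\sum_k|ge_k|^2$. Then
$$\mathcal H_1^H=\{\phi_g:g\in G(\mathbb C)\}.\tag{2}$$
Indeed, $e^{\phi_g}$ depends linearly on $gg^*$, and pulling back by an element of $\tilde H$ conjugates $gg^*$. So $\phi_g$ is invariant for $g\in G$. Conversely, if $\phi_g$ is invariant, we may average $gg^*$ over $\tilde H$ and replace $g$ by the positive square root of the average, which lies in $G$.

An element $\rho\in\mathrm{GL}(S)(\mathbb K)$ defines a vector bundle $\mathcal S_\rho$ on $\mathbb P^1$. It is the trivial bundle with fibre $S$ away from $0$. Its sections near $0$ are the $S$-valued rational functions whose Laurent expansion lies in the lattice $\rho(S\otimes R)$. Let $\mathcal X_\rho$ be the closure of $X\times(\mathbb P^1\setminus\{0\})$ in the bundle of lines $\mathbb P(\mathcal S_\rho^*)$, polarised by $\mathcal O(1)$. Then
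$$\{\text{equivariant models of exponent }1\}=\{\mathcal X_\rho:\rho\in G(\mathbb K)\}.\tag{3}$$
The inclusion $\supset$ is clear. Conversely, a model of exponent one over $R$ is embedded by the lattice $H^0(\mathcal X,\mathcal L)\subset S\otimes\mathbb K$. By flatness it is the closure of its generic fibre. If the model is equivariant, the lattice is stable under $\tilde H$, hence under its linear span $\prod_j\operatorname{End}(U_j)$. So it equals $\bigoplus_jU_j\otimes\Lambda_j$ for lattices $\Lambda_j\subset\mathbb K^{m_j}$. Bases of the $\Lambda_j$ give $\rho\in G(\mathbb K)$.

Lift the action of $T^{\mathbb C}$ to $L$, and let it act on $S$ by pullback. Then
$$t^*\phi_g=\phi_{tg},\qquad(\mathcal X_\rho)_{d,\lambda}=\mathcal X_{\lambda(z)\rho(z^d)}.\tag{4}$$
This fixes our sign convention for twists. Neither the sign nor the lift affects the reduced norms. From now on we view the functionals as functions of $g$ and of $\rho$.

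## 3. A boundedness criterion

For a nonzero vector with entries in $\mathbb K$, let $\operatorname{ord}$ be the least $z$-adic order of an entry. Call functions $f$ on $G(\mathbb C)$ and $f^{\rm NA}$ on $G(\mathbb K)$ *matched* if
$$f(g)=\sum_ic_i\log\|\Phi_i(g)\|^2+O(1),\qquad f^{\rm NA}(\rho)=-\sum_ic_i\operatorname{ord}\Phi_i(\rho)$$
for finitely many real numbers $c_i$ and nowhere zero regular maps $\Phi_i$ from $G$ to finite-dimensional vector spaces. The choice of norms is immaterial. Linear combinations of matched pairs are matched.

**Lemma 3.** *If $f$ and $f^{\rm NA}$ are matched, then $f$ is bounded below if and only if $f^{\rm NA}\ge0$. It suffices to test the latter on finitely many points of $G(\mathbb K)$ that depend only on the $\Phi_i$.*

*Proof.* Choose a smooth projective compactification $\bar G$ with simple normal crossing boundary $\bigcup_j\Delta_j$, such that each projectivised map $[\Phi_i]$ extends to a morphism on $\bar G$. Let $w_j$ be a local equation of $\Delta_j$. Near any point of $\bar G$,
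$$\Phi_i=\prod_jw_j^{-a_{ij}}\cdot\tilde\Phi_i,$$
where $\tilde\Phi_i$ is regular and nowhere zero, and $a_{ij}\in\mathbb Z$ is the pole order of $\Phi_i$ along $\Delta_j$. Put $a_j=\sum_ic_ia_{ij}$. Every $\rho\in G(\mathbb K)$ extends to an $R$-point of $\bar G$, and
$$f=\sum_ja_j\log|w_j|^{-2}+O(1)\ \text{ locally on }\bar G,\qquad f^{\rm NA}(\rho)=\sum_ja_j\operatorname{ord}(\rho^*\Delta_j).$$
If all $a_j\ge0$, then $f^{\rm NA}\ge0$, and $f$ is bounded below by compactness of $\bar G$.

Let $\rho_j$ be a curve germ transverse to $\Delta_j$ at a general point. Then $f^{\rm NA}(\rho_j)=a_j$, and $f\to-\infty$ along $\rho_j$ if $a_j<0$. So each condition is equivalent to $a_j\ge0$ for all $j$. ∎

It remains to show that $(M,M^{\rm NA})$ and $(J_T,J_T^{\rm NA})$ are matched.

## 4. Mixed energies and resultants

For $0\le i\le n$, let $S_i$ be a finite-dimensional Hermitian space with a linear map $S_i\to H^0(X,L_i)$ whose image has no base points. The map need not be injective.

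For $g_i\in\mathrm{GL}(S_i)$, define the metric $\mathrm{FS}(g_i)=\log\sum_k|g_ie_k|^2$ on $L_i$, where $(e_k)$ is an orthonormal basis of $S_i$.

For $\rho_i\in\mathrm{GL}(S_i)(\mathbb K)$, let $\mathcal S_i$ be the associated bundle on $\mathbb P^1$. Choose a smooth projective modification $\mathcal Y\to X\times\mathbb P^1$ over $z=0$ on which the rational maps to all the $\mathbb P(\mathcal S_i^*)$ become morphisms. Let $\mathcal L_i$ be the pullback of $\mathcal O(1)$. It is the extension of $L_i$ to $\mathcal Y$ generated by the local sections of $\mathcal S_i$.

**Lemma 4.** *There is a nonzero multihomogeneous polynomial $\mathrm{Res}$ on $\prod_iS_i$ such that, for all $g=(g_i)$ and $\rho=(\rho_i)$,*
$$\langle\mathrm{FS}(g_0),\dots,\mathrm{FS}(g_n)\rangle=\log\|\mathrm{Res}\circ g\|^2+O(1),\qquad\mathcal L_0\cdots\mathcal L_n=-\operatorname{ord}(\mathrm{Res}\circ\rho).$$

*Proof.* Let $P=\prod_i\mathbb P(S_i)$, with hyperplane classes $\eta_i$, and let
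$$Z=\{(x,s_0,\dots,s_n):s_i(x)=0\text{ for all }i\}\subset X\times P.$$
This is a bundle over $X$ whose fibres are products of hyperplanes. Its class is $\prod_i(L_i+\eta_i)$. Its pushforward to $P$ is therefore an effective divisor of class $\sum_id_i\eta_i$, where $d_i=\prod_{j\ne i}L_j$. Let $\mathrm{Res}$ be an equation of this divisor, of multidegree $(d_0,\dots,d_n)$.

*Metrics.* By generic smoothness, $\{s_1(x)=\dots=s_n(x)=0\}$ is an unramified covering of degree $d_0$ over a dense Zariski open subset of $\prod_{i\ge1}\mathbb P(S_i)$. If $x_1,\dots,x_{d_0}$ are its local sheets, then $Z$ is locally the disjoint union of the families of hyperplanes $\{s_0(x_k)=0\}$. So for general $s_1,\dots,s_n$ we have Poisson's formula
$$\mathrm{Res}(s_0,\dots,s_n)=c\prod_ks_0(x_k),\qquad c\ne0\text{ independent of }s_0.\tag{5}$$

Let $\mathbb E$ denote the average over independent, uniformly distributed unit vectors $s_i\in S_i$. Put
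$$m(g)=\mathbb E\log|\mathrm{Res}(g_0s_0,\dots,g_ns_n)|^2.$$
By (G) on $P$, we have $m(g)=\log\|\mathrm{Res}\circ g\|^2+O(1)$. By unitary invariance,
$$\mathbb E\log|(g_is_i)(x)|^2=\mathrm{FS}(g_i)(x)+\text{const},\tag{6}$$
with a constant depending only on $\dim S_i$. By (6) and Poincaré–Lelong, the average zero divisor of $g_is_i$ on any submanifold is the restriction of $dd^c\mathrm{FS}(g_i)$.

Now replace $g_0$ by $g_0'$, and put $u=\mathrm{FS}(g_0')-\mathrm{FS}(g_0)$. By (5) and (6), $m$ changes by
$$\mathbb E\sum_{x\in\{g_1s_1=\dots=g_ns_n=0\}}u(x)=\int_Xu\;dd^c\mathrm{FS}(g_1)\wedge\dots\wedge dd^c\mathrm{FS}(g_n),$$
where the equality follows by averaging over $s_n,\dots,s_1$ in turn. By (1), the mixed energy changes by the same amount. The same holds in every slot, so $m$ and the mixed energy differ by a constant.

*Models.* Let $\mathcal P$ be the fibre product of the $\mathbb P(\mathcal S_i)$ over $\mathbb P^1$. Let $\mathcal Z\subset\mathcal Y\times_{\mathbb P^1}\mathcal P$ be the common zero scheme of the tautological sections of the bundles $\mathcal L_i+\eta_i$. Pushing its class forward to $\mathcal P$ gives
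$$\mathrm{pr}_*[\mathcal Z]\sim\sum_id_i\eta_i+(\mathcal L_0\cdots\mathcal L_n)\,\mathcal P_0,$$
where $\mathcal P_0$ is the fibre over $0$. As before, $\mathcal Z$ is a bundle of products of hyperplanes over $\mathcal Y$. It thus has no component over $z=0$, and $\mathrm{pr}_*[\mathcal Z]$ does not contain $\mathcal P_0$.

View $\mathrm{Res}$ as a rational section of $\sum_id_i\eta_i$ on $\mathcal P$. The columns of $\rho_i$ form a formal frame of $\mathcal S_i$ at $0$, so this section has order $\operatorname{ord}(\mathrm{Res}\circ\rho)$ along $\mathcal P_0$. Away from $\mathcal P_0$ its divisor is $\mathrm{pr}_*[\mathcal Z]$. Hence
$$\sum_id_i\eta_i\sim\mathrm{pr}_*[\mathcal Z]+\operatorname{ord}(\mathrm{Res}\circ\rho)\,\mathcal P_0 .$$
Since $\mathcal P_0$ is not numerically trivial, comparing the two relations proves the second formula. ∎

Taking all $S_i=S$ gives the Chow form $\mathrm{Ch}$ of $X$. With $\mathrm{GL}(S)$ acting diagonally,
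$$E(g)=\frac{\log\|\mathrm{Ch}\circ g\|^2}{(n+1)V}+O(1),\qquad E^{\rm NA}(\rho)=-\frac{\operatorname{ord}(\mathrm{Ch}\circ\rho)}{(n+1)V}.\tag{7}$$
These formulas hold on all of $\mathrm{GL}(S)$. In particular $E$ and $E^{\rm NA}$ are matched.

## 5. The Mabuchi functional

**Lemma 5.** *$M$ and $M^{\rm NA}$ are matched.*

*Proof.* Put $B=K_X+(n+1)L$. The Wronskian
$$\Lambda^{n+1}S\to H^0(X,B),\qquad s_0\wedge\dots\wedge s_n\mapsto\det\big(s_k,\partial_1s_k,\dots,\partial_ns_k\big)_{0\le k\le n}\;dx_1\wedge\dots\wedge dx_n,$$
does not depend on the local coordinates or on the local frame of $L$. Its image has no base points, because $X\to\mathbb P(S^*)$ is an immersion. We apply Lemma 4 with $S_0=\dots=S_{n-1}=S$ and $S_n=\Lambda^{n+1}S$.

*Metrics.* Put $\psi_g=\mathrm{FS}(\Lambda^{n+1}g)$, and view $\mathbf s=(ge_k)_k$ locally as a vector-valued holomorphic function. By the Cauchy–Binet formula, $e^{\psi_g}$ is the Gram determinant of $\mathbf s,\partial_1\mathbf s,\dots,\partial_n\mathbf s$. Taking the Schur complement of the entry $|\mathbf s|^2$ shows that it equals
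$$|\mathbf s|^{2(n+1)}\det\big(\partial_j\bar\partial_k\log|\mathbf s|^2\big).$$
This is the classical identity $\psi_g=\log\omega_{\phi_g}^n+(n+1)\phi_g+\text{const}$, with a constant depending only on $n$. Therefore
$$M(g)=\frac1V\langle\phi_g,\dots,\phi_g,\psi_g\rangle+\big(n\mu-(n+1)^2\big)E(g)+\text{const}.\tag{8}$$

*Models.* Take $\mathcal Y$ as in Section 4 for $\rho$ and $\Lambda^{n+1}\rho$. It dominates $\mathcal X_\rho$. It carries the extension $\mathcal L$ of $L$ generated by $\mathcal S_\rho$, and the extension $\mathcal B$ of $B$ generated by the fibrewise Wronskians of sections of $\mathcal S_\rho$. Put
$$\mathcal K=K_{\mathcal Y/\mathbb P^1}+\mathcal Y_{0,\rm red}-\mathcal Y_0,$$
so that $M^{\rm NA}=V^{-1}\mathcal K\cdot\mathcal L^n+n\mu E^{\rm NA}$. The bundles $\mathcal K+(n+1)\mathcal L$ and $\mathcal B$ both extend $B$, so they differ by a divisor $D$ supported on $\mathcal Y_0$. We claim that $D\cdot\mathcal L^n=0$.

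It suffices to show that a component $\Gamma$ of $\mathcal Y_0$ with $\Gamma\cdot\mathcal L^n\ne0$ does not occur in $D$. At a general point of $\Gamma$, choose analytic coordinates $(u,y_1,\dots,y_n)$ with $z=u^b$. Put $dy=dy_1\wedge\dots\wedge dy_n$. Since
$$dz\wedge dy=bu^{b-1}du\wedge dy,$$
the relative form $dy$ is a local frame of $\mathcal K$.

Write a frame of $\mathcal S_\rho$ near $0$ as a vector $\mathbf s(u,y)$ of holomorphic functions, using a local frame of $\mathcal L$. The $y_j$ are coordinates on the nearby fibres. So, in the resulting frame of $\mathcal K+(n+1)\mathcal L$, the Wronskians are the maximal minors of
$$\big(\mathbf s,\ \partial\mathbf s/\partial y_1,\ \dots,\ \partial\mathbf s/\partial y_n\big).$$
These minors are holomorphic. Because $\Gamma\cdot\mathcal L^n\ne0$, the map $[\mathbf s]$ is generically finite on $\Gamma$, hence an immersion at a general point of $\Gamma$. So some minor is nonzero there. The Wronskians therefore generate both $\mathcal B$ and $\mathcal K+(n+1)\mathcal L$ at that point, which proves the claim.

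Consequently
$$M^{\rm NA}(\rho)=\frac1V\,\mathcal L^n\cdot\mathcal B+\big(n\mu-(n+1)^2\big)E^{\rm NA}(\rho).\tag{9}$$
By Lemma 4, the right sides of (8) and (9) are matched term by term. ∎

## 6. The reduced $J$-functional and the proof of Theorem 2

**Lemma 6.** *$J_T$ and $J_T^{\rm NA}$ are matched.*

*Proof.* On all of $\mathrm{GL}(S)$ we have
$$J(g)=\log\|g\|^2-E(g)+O(1),\qquad J^{\rm NA}(\rho)=-\operatorname{ord}\rho-E^{\rm NA}(\rho).\tag{10}$$
The first formula follows from (G), since $\sup_Xe^{(\phi_g-\phi^\circ)/2}$ is a norm on $\operatorname{End}(S)$.

For the second, multiplying $\rho$ by $z$ subtracts a fibre from $\mathcal L$, so we may assume $\operatorname{ord}\rho=0$. Then $\mathcal L=L-D'$ on $\mathcal Y$, where $D'$ is effective, is supported on $\mathcal Y_0$, and does not contain the strict transform of $X\times\{0\}$. Its image in $X$ has dimension less than $n$, so $\mathcal L\cdot L^n=-D'\cdot L^n=0$, as required.

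Let $S=\bigoplus_{\alpha\in A}S^\alpha$ be the decomposition into nonzero weight spaces of $T^{\mathbb C}$. Let $g_\alpha\neq0$ be the composite of $g$ with the projection to $S^\alpha$, so that $(tg)_\alpha=t^\alpha g_\alpha$. The torus preserves the divisor of $\mathrm{Ch}$, so $\mathrm{Ch}\circ t=t^\chi\,\mathrm{Ch}$ for a character $\chi$. Put $\beta=\chi/((n+1)V)$ and
$$\Theta(a,\xi)=\max_{\alpha\in A}\big(a_\alpha-\xi(\alpha-\beta)\big),\qquad a\in\mathbb R^A,\ \xi\in N_{\mathbb R}.$$
Define $\xi_t\in N_{\mathbb R}$ by $\xi_t(\gamma)=-\log|t^\gamma|^2$ for all characters $\gamma$. By (4), (7) and (10),
$$J(t^*\phi_g)=\Theta\big((\log\|g_\alpha\|^2)_\alpha,\ \xi_t\big)-E(g)+O(1),\tag{11}$$
$$d^{-1}J^{\rm NA}\big((\mathcal X_\rho)_{d,\lambda}\big)=\Theta\big((-\operatorname{ord}\rho_\alpha)_\alpha,\ \lambda/d\big)-E^{\rm NA}(\rho).\tag{12}$$
The error in (11) is uniform in both $t$ and $g$. The points $\xi_t$ fill $N_{\mathbb R}$, and the points $\lambda/d$ are dense in it.

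Linear programming duality gives
$$\inf_{\xi\in N_{\mathbb R}}\Theta(a,\xi)=\max_{p\in\Pi}\sum_\alpha p_\alpha a_\alpha,\qquad\Pi=\Big\{p\in\mathbb R_{\ge0}^A:\sum_\alpha p_\alpha=1,\ \sum_\alpha p_\alpha\alpha=\beta\Big\}.$$
The polytope $\Pi$ is nonempty, since otherwise the infimum would be $-\infty$, contradicting (11) and $J\ge0$. The maximum is attained at a vertex, and the vertices are rational. Let $\ell$ be a common denominator for them, and define the nowhere zero regular map
$$\Phi(g)=\Big(\bigotimes_{\alpha}g_\alpha^{\otimes\ell p_\alpha}\Big)_{p\text{ a vertex of }\Pi}.$$
Taking infima in (11) and (12) gives
$$J_T(g)=\tfrac1\ell\log\|\Phi(g)\|^2-E(g)+O(1),\qquad J_T^{\rm NA}(\rho)=-\tfrac1\ell\operatorname{ord}\Phi(\rho)-E^{\rm NA}(\rho).$$
Together with (7), this proves the lemma. ∎

**Proof of Theorem 2.** By Lemmas 5 and 6, $M-\varepsilon J_T$ and $M^{\rm NA}-\varepsilon J_T^{\rm NA}$ are matched, through maps that do not depend on $\varepsilon$. Lemma 3, with (2) and (3), gives (a)⇔(b) and the finite test set.

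Since $\nu\ge0$, (b) implies (c). For the converse we use base change, as in [BHJ1]. The substitution $z\mapsto z^d$ multiplies every order by $d$, hence multiplies $M^{\rm NA}-\varepsilon J_T^{\rm NA}$ by $d$. Applying (c) to $\rho(z^d)$ and using $\nu\le1$ gives
$$d\,\big(M^{\rm NA}(\rho)-\varepsilon J_T^{\rm NA}(\rho)\big)\ge-1.$$
Letting $d\to\infty$ gives (b). ∎

## 7. Integral twists and the proof of Theorem 1

In Theorem 2(b) one cannot replace $J_T^{\rm NA}$ by $\|\cdot\|_T$. For example, take the Kähler–Einstein del Pezzo surface of degree six, with $H=T$ maximal. The toric test configuration given by a linear function with slope in $N_{\mathbb Q}\setminus N$ has $M^{\rm NA}=J_T^{\rm NA}=0$ but $\|\cdot\|_T>0$.

For $\mathrm{DF}$, the extra term $\nu$ makes up the difference.

**Proposition 7.** *There is $C=C(X,L,T)>0$ such that every model, of any exponent, satisfies*
$$\|\mathcal X\|_T\le C\big(J_T^{\rm NA}(\mathcal X)+\nu(\mathcal X)\big).$$

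*Proof.* After rescaling, assume that $L$ is very ample, and lift the torus action to it. For $\xi=\lambda/d$ put $j(\xi)=d^{-1}J^{\rm NA}(\mathcal X_{d,\lambda})$.

Apply (12) to $rL$, where $r$ is an exponent of $\mathcal X$. It shows that $j$ is a maximum of affine functions with slopes $(\beta-\alpha)/r$. Here $\alpha$ runs over the weights of $H^0(X,rL)$, and $\beta$ lies in their convex hull. These weights are $O(r)$, by finite generation of the section ring. So $j$ has a Lipschitz constant independent of the model.

Fix $\xi=\lambda/d$, and let
$$\tau=\max_{\alpha,\alpha'}\operatorname{dist}\big(\xi(\alpha-\alpha'),\mathbb Z\big)\le\tfrac12,$$
where $\alpha,\alpha'$ now run over the weights of $H^0(X,L)$. Their differences generate the character lattice, because the torus acts faithfully on $X$. So $\operatorname{dist}(\xi,N)$ is at most a fixed multiple of $\tau$. Hence $\|\mathcal X\|_T\le j(\xi)+C_1\tau$, with $C_1=C_1(X,L,T)$. It therefore suffices to prove
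$$\tau\le(n+1)\big(\nu(\mathcal X)+2n\,j(\xi)\big)\tag{13}$$
and then take the infimum over $\xi$.

Assume $\tau>0$. Choose weights $\alpha,\alpha'$ attaining $\tau$, and nonzero sections $s,s'$ of these weights. Put $k=d\tau\in\mathbb Z$. Let $\mathcal Y\to X\times\mathbb P^1$ be a smooth projective modification over $z=0$ that dominates $\mathcal X_{d,\lambda}$ and on which the ideal $(ss',z^k)$ defines a divisor $D$. Thus $0\le D\le k\mathcal Y_0$. Let $\mathcal N$ be the pullback of the polarisation of $\mathcal X_{d,\lambda}$. We estimate $D\cdot\mathcal N^n$ from both sides.

*Lower bound.* Let $\tilde{\mathcal X}$ be the normalisation of $\mathcal X$. Over $\mathbb A^1$, the map $(x,z)\mapsto(\lambda(z)x,z^d)$ extends to a proper morphism $q:\mathcal Y\to\tilde{\mathcal X}$ of degree $d$. It satisfies $q^*\mathcal L=\mathcal N$ and $q_*\mathcal Y_0=\tilde{\mathcal X}_0$.

Suppose that a component $\Gamma$ of $\mathcal Y_0$, of multiplicity $b$, dominates a component of $\tilde{\mathcal X}_0$ of multiplicity one. Along the latter, $z$ is a uniformiser. So the order along $\Gamma$ of
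$$q^*(s/s')=z^{\lambda(\alpha-\alpha')}\,s/s'$$
is a multiple of $db$. It follows that
$$\operatorname{ord}_\Gamma(ss')\ge|\operatorname{ord}_\Gamma(s/s')|\ge bd\tau=bk,$$
so $\Gamma$ does not occur in $k\mathcal Y_0-D$.

Thus $q_*(k\mathcal Y_0-D)$ is at most $k\tilde{\mathcal X}_0$ and involves only components of multiplicity at least two. It is therefore at most $2k(\tilde{\mathcal X}_0-\tilde{\mathcal X}_{0,\rm red})$. By the projection formula,
$$D\cdot\mathcal N^n\ge kV\big(1-2\nu(\mathcal X)\big).\tag{14}$$

*Upper bound.* Put $\mathcal A=L-D/2$. The bundle $2\mathcal A$ is relatively generated, over $\mathbb A^1$ by $ss'$ and $z^kH^0(X,2L)$. The sections $ss'$ of $2L-D$ and $z^k$ of $k\mathcal Y_0-D$ have no common zero, so $\mathcal A\cdot(k\mathcal Y_0-D)=0$ as a cycle class. Also $D\cdot L^n=0$, since $D$ lies over $\{ss'=0\}$. Hence
$$\mathcal A^{n+1}=\mathcal A\cdot(L-k\mathcal Y_0/2)^n=-nkV/2.$$

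Adding a rational multiple of $\mathcal Y_0$ to $\mathcal N$ changes neither $D\cdot\mathcal N^n$ nor $J^{\rm NA}$. As in the proof of (10), we may thus assume $\mathcal N=L-D'$, with $D'\ge0$ supported on $\mathcal Y_0$ and $D'\cdot L^n=0$. Then
$$\mathcal N^{n+1}=-(n+1)Vd\,j(\xi),\qquad L\cdot\mathcal N^n=-\sum_{i=1}^nD'\cdot L^i\cdot\mathcal N^{n-i}\le0.$$

The Khovanskii–Teissier inequality [La, Theorem 1.6.1] states that nef classes $\theta_1,\theta_2$ on $\mathcal Y$ satisfy
$$(\theta_1\cdot\theta_2^n)^{n+1}\ge(\theta_1^{n+1})(\theta_2^{n+1})^n.$$
The classes $\mathcal A+c\mathcal Y_0$ and $\mathcal N+c\mathcal Y_0$ are nef for large $c$, since $\mathcal A$ and $\mathcal N$ are relatively semiample. For these classes the terms in $c^{n+1}$ cancel, and the terms in $c^n$ give
$$(n+1)\,\mathcal A\cdot\mathcal N^n\ge\mathcal A^{n+1}+n\,\mathcal N^{n+1}.$$
Therefore
$$D\cdot\mathcal N^n=2(L-\mathcal A)\cdot\mathcal N^n\le\frac{nkV}{n+1}+2nVd\,j(\xi).\tag{15}$$

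Combining (14) and (15) and dividing by $dV$ gives
$$\frac{\tau}{n+1}\le2\tau\,\nu(\mathcal X)+2n\,j(\xi).$$
Since $2\tau\le1$, this proves (13). ∎

**Proof of Theorem 1.** We have (i)⇒(i′) because $\|\cdot\|_T\ge J_T^{\rm NA}$. We have (i′)⇒(ii) by Theorem 2.

Assume (ii). Since $J_T\ge0$, we may take $\varepsilon\le1$. Every model has an exponent, so Theorem 2 and Proposition 7 show that every equivariant model satisfies
$$\mathrm{DF}=M^{\rm NA}+\nu\ \ge\ \varepsilon\,(J_T^{\rm NA}+\nu)\ \ge\ \frac{\varepsilon}{C}\,\|\cdot\|_T .$$
This is (i). ∎
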